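# Varieties of maximal Albanese dimension with $P_3(X)<2^{\kappa(X)+1}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify, in every Kodaira dimension $\kappa$, the varieties of maximal Albanese dimension with $P_3<2^{\kappa+1}$. We also show that the Albanese map is birational to an abelian cover when $P_3<5\cdot 2^{\kappa-1}$, and that this bound is optimal.

## 1. Introduction

By a theorem of Kawamata [Ka], a smooth complex projective variety $X$ with $\kappa(X)=0$ and $q(X)=\dim X$ is birational to an abelian variety. Effective forms of this theorem, beginning with work of Kollár, led to the study of varieties whose plurigenera are only slightly larger than those of an abelian variety. The results closest to ours are the following.

**Theorem 1.1** (cf. [HP], [H2], [CH2], [J1], [J2]). *If $0<P_m(X)\le 2m-2$ for some $m\ge2$, then the Albanese map of $X$ is surjective. Suppose also that $q(X)=\dim X$.*

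1. *If $m=3$, then $\kappa(X)\le 2$. The cases $P_3(X)=2,3,4$ are classified, by Hacon–Pardini, Hacon and Chen–Hacon respectively.*
2. *If $m\neq3$, then $\kappa(X)\le1$. The case $P_2(X)=2$ is classified by Jiang.*

A curve of genus 2 has $P_3=5$, so the constant $4$ in the theorem of Chen and Hacon cannot simply be raised. We compare $P_3(X)$ with $2^{\kappa(X)}$ instead, and obtain a classification in all Kodaira dimensions.

The examples have a common form. Let $B$ be an abelian variety of dimension $\kappa$. Let $V$ be a smooth equivariant model of a Galois cover of $B$ with abelian group $G$, ramified with index 2 along every component of its reduced branch divisor $D$. Embed $G$ in an abelian variety $\tilde K$ and put
$$X=(V\times\tilde K)/G .$$
Below, $(T,\Theta)$ is a principally polarized abelian variety, possibly decomposable or a point.

**Example 1 (type I).** Here $B=T$ and $D\equiv2\Theta$. One may take a double cover, or a product of such covers.

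**Example 2 (type II).** Here $B=E\times T$ with $E$ an elliptic curve, and $D=\{p_1,p_2,p_3\}\times T+E\times D_T$ with $D_T\equiv2\Theta$. One may take the product of a cover of type I and a bidouble cover of $E$ branched at three points.

**Example 3 (type III).** Here $B=S\times T$, where $(S,N_S)$ is an abelian surface with a polarization of type $(1,2)$ which is not a product. The divisor $D\equiv 2(N_S\boxplus\Theta)$ has multiplicity 4 along $W=\{x\}\times T$ for some $x\in S$. Such curves on $S$ were found by Penegini and Polizzi [PeP], and their double covers are surfaces with $p_g=q=2$, $K^2=6$. Products with covers of type I give examples for all $\kappa\ge2$.

Our main result is the following.

**Theorem 1.2.** *Let $X$ be a smooth complex projective variety of maximal Albanese dimension, and let $\kappa=\kappa(X)$.*

1. *If $P_3(X)<5\cdot2^{\kappa-1}$, then the base of the Iitaka fibration is birational to an abelian variety. The Albanese map is surjective, and is birational to a Galois cover with abelian group.*
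2. *$P_3(X)<2^{\kappa+1}$ if and only if $X$ is birational to a variety of type I, II or III. In these three cases*
$$P_3(X)=2^\kappa,\qquad 3\cdot2^{\kappa-1},\qquad 7\cdot 2^{\kappa-2}.$$

Both bounds are optimal for every $\kappa\ge1$. Indeed, let $X'$ be of type I with Kodaira dimension $\kappa-1$. Its product with a curve of genus 2 has $P_3=5\cdot2^{\kappa-1}$ and a non-surjective Albanese map. Its products with the varieties of [CH2, Example 1(1)] have $P_3=2^{\kappa+1}$ and arbitrarily large ramification indices. For $\kappa\ge2$ and $2^{\kappa+1}\le P_3<5\cdot 2^{\kappa-1}$ we prove the structure statement (1), but do not give a list.

The theorem of Chen and Hacon corresponds to the case $P_3=4$ of the next statement.

**Corollary 1.3.** *Let $X$ be a smooth complex projective variety with $0<P_3(X)\le9$. Then either the Albanese map is surjective, or $P_3(X)\ge5$ and $X$ is fibered over a curve of genus 2. In the first case, if $q(X)=\dim X$ and $2\le P_3(X)\le7$, then one of the following holds, and all these cases occur.*

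1. *$\kappa(X)=2$ and $X$ is birational to a variety of type I, II or III, with $P_3(X)=4$, $6$ or $7$.*
2. *$\kappa(X)=1$ and $X$ is birational to $(C\times\tilde K)/G$, where $C\to C/G$ is an abelian cover of an elliptic curve. It has $a$ branch points of index 2 and $b\neq1$ branch points of larger index, and $a+2b=P_3(X)$.*

Several of our tools come from earlier work. We use Pardini's covering trick [Pa] through the continuous rank functions of [BPS] and [JP]. The induction in Lemma 3.2 is modeled on the proofs of the Clifford–Severi inequalities in [BPS]. The use of valuations in Lemma 2.2 goes back to Okounkov [O], and Lemma 2.6 is a variant of an argument in [CDJ]. Ideal sheaves twisted by polarizations of small degree were studied in [H1], [DH] and [JL]; in Section 5 the degree is not bounded in advance.

**Notation and conventions.** All varieties are complex and projective. A fibration is a surjective morphism with connected fibers. We pass freely to smooth birational models, and often omit pull-backs from the notation. The exterior sum of divisors on a product is written $\boxplus$. The discrepancy of a prime divisor $\Gamma$ over a smooth variety is $k_\Gamma$. Multiplier ideals are written $\mathcal J$; for their properties and for the vanishing theorems see [L]. For a line bundle $N$ on an abelian variety $B$, the homomorphism $\phi_N:B\to \mathrm{Pic}^0(B)$ and its kernel $K(N)$ are as in [BL]. We put
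$$\rho(X)=P_3(X)/2^{\kappa(X)}.$$

## 2. Preliminaries

### 2.1. The Iitaka fibration and abelian covers

**Proposition 2.1** (cf. [Ka, Theorem 13], [HP, §2]). *Let $X$ have maximal Albanese dimension. Then $X$ is birational to $(V\times\tilde K)/G$, where $V$ is smooth of general type, $\tilde K$ is an abelian variety, and the finite abelian group $G$ acts faithfully on $V$ and faithfully by translations on $\tilde K$. The Iitaka fibration is the map to a smooth model $Y$ of $V/G$. The variety $Y$ has maximal Albanese dimension, and $h^0(3K_X+\alpha)=P_3(X)$ for all $\alpha\in\mathrm{Pic}^0(Y)$.*

We fix such a presentation and call $V\to Y$ the *cover attached to* $X$. Conversely, every abelian cover with $V$ of general type and $Y$ of maximal Albanese dimension arises in this way. We have
$$P_3(X)=\dim H^0(V,3K_V)^G,$$
so we may speak of $P_3$ and $\rho$ of a cover. A rational $m$-canonical form on $Y$ is regular on $V$ if and only if its pole along each divisor $\Gamma$ over $Y$ has order at most $m(1-1/e_\Gamma)$, where $e_\Gamma$ is the ramification index.

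Let $Y\to Z$ be a fibration and $F$ a general fiber of $X\to Z$. Then $\kappa(F)=\kappa(X)-\dim Z$. The cover attached to $F$ is a component of the restriction of $V\to Y$ to the fiber.

Suppose that $Y=B$ is an abelian variety. If the branch divisor $D$ is ample, then $V$ is of general type, because the ramification divisor $K_V$ contains every component of the preimage of $D$. We may *enlarge* $V$ by replacing it with a component of its pull-back under an isogeny onto $B$. The result is again an abelian cover of $B$, with the same indices $e_\Gamma$ and hence the same invariant forms.

### 2.2. Sheaves on abelian varieties

Let $\mathcal F$ be a coherent sheaf on an abelian variety $B$ of dimension $q$. We write $h^0_{\rm gen}(\mathcal F)$ for the minimum of $h^0(\mathcal F\otimes\alpha)$ over $\alpha\in\mathrm{Pic}^0(B)$. We use the same notation on varieties mapping to $B$.

Let $d_B$ be multiplication by $d$. Fix $c>0$ and a very ample class, and let $H$ be a general line bundle in that class. Then
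$$h^0(d_B^*\mathcal F)\ge d^{2q}h^0_{\rm gen}(\mathcal F),\qquad \lim_{d\to\infty}d^{-2q}h^0(d_B^*\mathcal F\otimes H^{c})=h^0_{\rm gen}(\mathcal F).\tag{1}$$
The inequality follows from the projection formula. The limit is the continuity of the rank function [JP, Theorem A].

The sheaf $\mathcal F$ is *M-regular* if the locus $\{\alpha: H^i(\mathcal F\otimes\alpha)\ne0\}$ has codimension $>i$ for all $i>0$. By [PaP] it is then *continuously globally generated*: the map $\bigoplus_{\alpha\in O}H^0(\mathcal F\otimes\alpha)\otimes\alpha^{-1}\to\mathcal F$ is onto for every dense open $O\subset\mathrm{Pic}^0(B)$. In particular $h^0_{\rm gen}(\mathcal F)=\chi(\mathcal F)>0$ if $\mathcal F\ne0$.

If $Y$ is smooth and $b:Y\to B$ is generically finite onto its image, then by [CJ]
$$b_*\omega_Y\cong\bigoplus_i p_i^*\mathcal F_i\otimes\tau_i^{-1}.\tag{2}$$
Here the $p_i:B\to B_i$ are quotients with connected kernel, the $\mathcal F_i$ are M-regular, and the $\tau_i$ are torsion line bundles.

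**Lemma 2.2.** *Let $Y\to B$ be generically finite onto its image, with $Y$ smooth of dimension $k\ge1$. If $h^0_{\rm gen}(L_1)$ and $h^0_{\rm gen}(L_2)$ are positive, then*
$$h^0_{\rm gen}(L_1+L_2)^{1/k}\ge h^0_{\rm gen}(L_1)^{1/k}+h^0_{\rm gen}(L_2)^{1/k}.$$

*Proof.* Replace $B$ by the dual of the image of $\mathrm{Pic}^0(B)\to\mathrm{Pic}^0(Y)$. Then the base change $Y_d$ of $Y$ by $d_B$ is connected. At a general point of $Y_d$, take local coordinates which are ratios of sections of $H$. Let $\Lambda(L)\subset\mathbb N^k$ be the set of lexicographically least exponents of the nonzero sections of $L$ on $Y_d$. It has $h^0(Y_d,L)$ elements, and $\Lambda(kH)\supset\{0,1\}^k$. Hence
$$\Lambda(L_1+L_2+kH)+[0,1]^k\supset(\Lambda(L_1)+[0,1]^k)+(\Lambda(L_2)+[0,1]^k).$$
Apply the Brunn–Minkowski inequality, and then (1). ∎

Let $N$ be ample on $B$. We recall three facts from [BL, §4.3 and Chapter 6].

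* One can write $(B,N)=(S,N_S)\times(T,\Theta)$, with $\Theta$ principal and $|N_S|$ without fixed components.
* The theta divisor of an indecomposable principal polarization is irreducible. So its class is not a sum of two nonzero nef integral classes.
* The group $K(N)$ is the square of a group of order $\chi(N)$. It acts faithfully on $|N|$, and no proper nonempty linear subspace is invariant.

It follows that, for $w\ne w'$ in $S$ and general $y\in S$, *the points $w+y$ and $w'+y$ impose independent conditions on $|N_S|$*. Otherwise translation by $w'-w$ would fix every member of $|N_S|$.

We also note that *if all eigenvalues of an endomorphism $\epsilon$ of $B$ lie in $[0,2]$, then they lie in $\{0,1,2\}$*. Indeed, the product of the nonzero eigenvalues of $\epsilon-1$ on $H_1(B,\mathbb Z)$ is a nonzero integer.

For an ideal sheaf $I$ and $y\in B$, let $U_y(I)\subset H^0(N)$ be the space of sections $s$ whose translate $s(\cdot+y)$ lies in $I$.

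**Lemma 2.3.** *Suppose that $N\otimes I$ is nonzero and M-regular.*

a) *If the rational map $y\mapsto U_y(I)$ is invariant under an abelian subvariety $B_0$, then $I$ is pulled back from $B/B_0$.*

b) *$I$ is pulled back from $S$.*

c) *If $\chi(N)=1$, then $I=\mathcal O_B$. If $\chi(N)=2$, then $I$ is $\mathcal O_B$ or the ideal of $\{x\}\times T$ for some $x\in S$.*

*Proof.* The ideal $I$ is generated by the $s(\cdot+y)$, with $s\in U_y(I)$ and $y$ in any dense open set. This gives a).

Each such generator is a section on $S$ times a general translate of the theta function of $T$. The second factor is a nonzerodivisor modulo $I$, so the first lies in $I$. This gives b).

If $I\ne\mathcal O_B$, then $0<\chi(N\otimes I)<\chi(N)$. When $\chi(N)=2$, the cosupport of $I$ on $S$ cannot contain two points, and the colength on $S$ is $2-1=1$. ∎

We call $(B,N,W)$ a *standard triple* if either $N$ is principal and $W=\emptyset$, or $(B,N)=(S,N_S)\times(T,\Theta)$ and $W=\{x\}\times T$ with $(S,N_S)$ as in Example 3. In the second case $|N_S|$ has four base points and no fixed component. In both cases $N\otimes I_W$ is M-regular with $\chi=1$. With $k=\dim B$, we have $h^0(2N\otimes I_W)=2^k$ or $7\cdot2^{k-2}$ respectively.

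**Lemma 2.4** (cf. [EL], [H1]). *For a standard triple and any effective $D\equiv2N$, the pair $(B,\frac12D)$ is log canonical.*

*Proof.* For $t<\frac12$, Nadel vanishing shows that $N\otimes\mathcal J(tD)\otimes\alpha$ has no higher cohomology for any $\alpha\in\mathrm{Pic}^0(B)$. The ideal of $\{x\}\times T$ does not have this property, because $|N_S|$ has base points. So $\mathcal J(tD)=\mathcal O_B$ by Lemma 2.3 c). ∎

### 2.3. Cyclic covers

We call a cover of a positive-dimensional abelian variety *basic* if it is cyclic of prime degree and has ample branch divisor.

**Lemma 2.5.** a) *Let $\pi:V\to B$ be basic of degree $e$, and let $k=\dim B$. Then the eigensheaves $\mathcal F_\eta\subset\pi_*\omega_V$ with $\eta\ne1$ are M-regular. Moreover $\chi(\omega_V)\ge e-1$ and $h^0_{\rm gen}((\pi_*\omega_V^2)^G)\ge2^k$. If $e\ge3$, then $\rho\ge2$.*

b) *Every ramified abelian cover of an abelian variety $B$ can be enlarged so that it dominates $V_1\times_{B_1}B$, where $B\to B_1$ is a quotient with connected kernel and $V_1\to B_1$ is basic.*

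*Proof.* a) The sheaf $\mathcal F_\eta$ is torsion free of rank one. Its reflexive hull is numerically a positive combination of all the branch components, so it is ample. By the Krull–Schmidt theorem, $\mathcal F_\eta$ is a summand of one term of (2). Its determinant is then numerically trivial on $\ker p_i$, so $\ker p_i=0$. Thus $\mathcal F_\eta$ is M-regular, and $\chi(\omega_V)\ge e-1$.

On a modification of $B$, each $\mathcal F_\eta$ generates a line bundle with $h^0_{\rm gen}\ge1$. Lemma 2.2 for the characters $\eta,\eta^{-1}$ gives the bound on bicanonical forms. If $e\ge3$, the characters $\eta,\eta,\eta^{-2}$ give $P_3\ge3^k$, which suffices for $k\ge2$. For $k=1$ there are at least two branch points, and each contributes 2 to $P_3$.

b) Choose a ramified character. Some power $\eta$ of it is ramified and has all local monodromies of order dividing a prime $e$. Write these monodromies as $\exp(2\pi ia_j/e)$ along the components $D_j$, with $0\le a_j<e$. Then $\sum a_jD_j\equiv eN$ for a line bundle $N$.

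Put $B_1=B/K(N)^0$. The divisor $\sum a_jD_j$ and the numerical class of $N$ descend to $B_1$, where they are ample. Since $\mathrm{Pic}^0(B_1)$ is divisible, they define a basic cover of $B_1$. The character of its pull-back to $B$ differs from $\eta$ by an unramified character. ∎

**Lemma 2.6.** *Let $Y$ have maximal Albanese dimension and $\kappa(Y)>0$. Then there is a fibration $Y\to Z$, with $\dim Z>0$, of one of the following kinds.*

a) *$Z$ has maximal Albanese dimension and $\chi(\omega_Z)>0$.*

b) *$Z$ is an abelian variety, and it has a basic cover whose pull-back to $Y$ is birational to the étale cover defined by a torsion point of $\mathrm{Pic}^0(Y)$.*

*Proof.* By induction on the dimension, we may assume that $Y$ has no fibration onto a lower-dimensional variety satisfying the hypotheses. We may also assume that $\chi(\omega_Y)=0$.

Apply (2) to the Albanese map $b$. Since $\kappa(Y)>0$, the set $\{\alpha:H^0(\omega_Y\otimes\alpha)\ne0\}$ is infinite [CH1]. So there is a nonzero term $p^*\mathcal F\otimes\tau^{-1}$ with $p:B\to B_1$ and $\dim B_1>0$. Since $\chi(\omega_Y)=0$, the dimension $i$ of $\ker p$ is positive. This term has support $b(Y)$, so the Stein factorization $g:Y\to Z$ of $p\circ b$ has relative dimension $i$. By our assumption and [Ka], $Z$ is an abelian variety.

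The sheaf $R^i(p\circ b)_*(\omega_Y\otimes\tau)$ contains $\mathcal F$ as a summand. Hence $\tau$ is trivial on the general fiber of $g$, and the cover defined by $\tau$ is birationally pulled back from a cyclic cover of $Z$.

This cover of $Z$ is ramified. Otherwise $\tau\in\mathrm{Pic}^0(Z)$, and $R^ig_*(\omega_Y\otimes\tau)=\tau$ by [Ko, Proposition 7.6], which contradicts $h^0_{\rm gen}(\mathcal F)>0$. Now apply Lemma 2.5 b) and replace $Z$ by the resulting quotient. ∎

## 3. The third plurigenus of a fibration

In this section we compare $P_3$ of a variety with $P_3$ of the general fiber of a fibration.

Call an integral divisor $J$ on a smooth variety $X$ a *boundary class* if $J\sim_{\mathbb Q}\Delta$, where $\Delta$ has simple normal crossings support and coefficients in $[0,1)$. Let $A$ be semiample, and let $M$ be a smooth divisor which is transverse to $\Delta$ and has $|A-M|\ne\emptyset$. The injectivity theorem of Kollár and Esnault–Viehweg [EV, §5] shows that
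$$H^0(X,K_X+M+J+A)\to H^0(M,K_M+J+A)\quad\text{is onto.}\tag{3}$$

**Lemma 3.1.** *Let $g:X\to Z$ be a fibration whose general fiber $F$ has $P_3(F)>0$, and let $H$ be big and free on $Z$. There are a birational model $X'\to Z'$, an effective divisor $Q$ exceptional over $X$, and a boundary class $J$ on $X'$, such that*
$$K_{X'}+J\le3K_{X'}-2K_{Z'}+H+Q$$
*and the two sides have the same sections on the general fiber.*

*Proof.* By [V, Lemma 7.3], we can choose the model so that every divisor whose image in $Z'$ has codimension at least 2 is exceptional over $X$. The direct image of $\omega_{X'/Z'}^3$ is weakly positive [V, Theorem III]. So for suitable $\ell$ and $Q$, the restriction of $|\ell(3K_{X'/Z'}+H+Q)|$ to the general fiber contains the $\ell$-th multiples of all tricanonical divisors.

Let $\Gamma$ be a general member of this system, and put
$$\Delta_0=\tfrac{2}{3\ell}\Gamma+\tfrac13(H+Q)\sim_{\mathbb Q}J_0:=2K_{X'/Z'}+H+Q .$$
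Let $\mathfrak b$ be the tricanonical base ideal of the general fiber. On that fiber, $\mathcal J(\Delta_0)\supset\mathcal J(\mathfrak b^{2/3})\supset\mathfrak b$. Pass to a log resolution $\nu$ of $\Delta_0$ and take $J=\nu^*J_0-\lfloor\nu^*\Delta_0\rfloor$. ∎

**Lemma 3.2.** *Let $g:X\to Z$ be a fibration of smooth varieties with $\dim Z=k\ge1$. Let $J$ be a boundary class, and put $r=h^0(F,K_F+J)$ for a general fiber $F$. Let $H$ be big and free on $Z$, and let $L$ be a divisor on $Z$ with $|K_Z-L|\ne\emptyset$. Then*
$$h^0(X,K_X+J+2L+(2k+3)H)\ge5\cdot2^{k-1}\,r\,h^0(Z,L).$$

*Proof.* We may assume that $u=h^0(L)>0$. We argue by induction on $k$.

Let $k=1$. The bundle $g_*\mathcal O(K_{X/Z}+J)$ is a summand of the direct image of the relative canonical sheaf of a resolved cyclic cover of $X$. So it has nonnegative degree, by Fujita's semipositivity theorem. Let $\gamma$ be the genus of $Z$. Then $\gamma\ge u$, and $\deg L\ge2(u-1)$ by Clifford's theorem. Riemann–Roch gives at least
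$$r(\gamma-1+2\deg L+5)\ge5ru$$
sections.

Let $k\ge2$. Fix a general $M\in|H|$ with equation $m$, and put $X_M=g^*M$ and $U_j=H^0(L-jM)$. Fix $j\geq0$ with $U_j\ne U_{j+1}$.

Choose a birational model $X'\to Z'$, unchanged over the generic point of $M$, on which the moving part $L_j$ of $|L-jM|$ is free. We may assume that the strict transforms $M'$ and $X'_M$ are smooth, and that $\nu^*\Delta+X'_M$ has simple normal crossings support, where $\nu:X'\to X$. Put $J'=\nu^*J-\lfloor\nu^*\Delta\rfloor$.

By adjunction, $K_{M'}-L_j|_{M'}$ is effective. Also $h^0(M',L_j)\ge\dim U_j/U_{j+1}$. By induction,
$$h^0(X'_M,K_{X'_M}+J'+2L_j+(2k+1)H)\ge n_j:=5\cdot2^{k-2}\,r\dim U_j/U_{j+1}.$$
Extend these sections by (3) and push them down to $X$. We obtain $n_j$ sections of $K_X+J+2L-2jM+(2k+2)H$ whose restrictions to $X_M$ are independent.

Multiply them by $m^{2j}m'$ and by $m^{2j+1}$, where $m'$ is another general section of $H$. Filter $H^0(K_X+J+2L+(2k+3)H)$ by the order of vanishing along $X_M$. We have shown that the graded pieces of orders $2j$ and $2j+1$ each have dimension at least $n_j$. Now sum over $j$. ∎

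**Theorem 3.3.** *Let $X\to Z$ be a fibration of smooth varieties with general fiber $F$. If $Z$ has maximal Albanese dimension and $\dim Z=k\ge1$, then*
$$P_3(X)\ge5\cdot2^{k-1}\chi(\omega_Z)P_3(F).$$

*Proof.* Let $X_d\to Z_d$ be the base change by multiplication by $d$ on $\mathrm{Alb}(Z)$, and let $H$ be as in (1). Apply Lemma 3.1, and then Lemma 3.2 with $L$ the canonical divisor. This gives
$$h^0(X_d,3K_{X_d}+(2k+4)H)\ge5\cdot2^{k-1}P_3(F)\,h^0(K_{Z_d}).$$
By generic vanishing, $h^0_{\rm gen}(\omega_Z)=\chi(\omega_Z)$. The result follows from (1). ∎

**Proposition 3.4.** *Let $V\to B$ be the cover attached to $X$, with $B$ abelian. Suppose that it dominates $V_1\times_{B_1}B$ as in Lemma 2.5 b), and let $F$ be the general fiber of $X\to B_1$. Then $\rho(X)\ge\rho(F)$.*

*Proof.* Let $k=\dim B_1$. Base change by $d_{B_1}$, with $d$ prime to $|G|$, gives connected varieties $V_d\to V_{1,d}$. Let $\mathcal S$ be the space of rational sections $s$ of $3K_{V_d}-2K_{V_{1,d}}+(k+2)H$ such that $su$ is regular for every $u\in H^0(2K_{V_{1,d}})$. It is stable under $G$.

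Apply Lemma 3.1 to the Stein factorization of $V_d\to B_1$, whose base dominates $V_{1,d}$. On the resulting model, the sections of $K+J+(k+2)H$ belong to $\mathcal S$. Cut by $k$ general members of $|H|$ and use (3) at each step. This shows that $\mathcal S$ maps onto $H^0(V_b,3K_{V_b})$, where $V_b$ is the whole fiber over a general $b\in B_1$.

Taking invariants, we find $P_3(F)$ elements of $\mathcal S^G$ which are independent over $\mathbb C(B_1)$. Multiplying them by invariant bicanonical forms gives
$$\dim H^0(3K_{V_d}+(k+2)H)^G\ge P_3(F)\dim H^0(2K_{V_{1,d}})^G .$$
By (1) and Lemma 2.5 a), $P_3(X)\ge2^kP_3(F)$. ∎

## 4. Covers of types I, II and III

In this section we compute $P_3$ for the three types, give a criterion for recognizing them, and study them in families.

We use two results on the surface of Example 3, from [PeP, §1]:

* only finitely many line bundles in the numerical class $2N_S$ have a nonzero section vanishing to order 4 at a given point;
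* a reduced curve in this class with a quadruple point is irreducible, or is the union of two irreducible curves of class $N_S$.

Consider an abelian cover of $B$ with index 2 along all components of $D$. For $g\in G$, let $D_g$ be the part of $D$ with local monodromy $g$. For a character $\eta$, let $D_\eta=\sum_{\eta(g)=-1}D_g$, and let $L_\eta^{-1}$ be the corresponding eigensheaf of the normal finite cover. Then $D_\eta-2L_\eta$ is torsion.

**Lemma 4.1.** *Suppose that the cover is of type I or III, or that $B=E\times T$ and $D\equiv3p\boxplus2\Theta$. Let $(T_j,\Theta_j)$ be the indecomposable factors of $T$.*

*For each factor $T_j$, and for the factor $S$, the components of $D$ which are not invariant under that factor all have the same local monodromy. Each $D_g$ is numerically an exterior sum of classes on the factors of $B$. In the last of the three cases the cover is of type II, and the divisors $\{p_i\}\times T$ have distinct monodromies with sum zero.*

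*Proof.* Suppose that two different monodromies occur for some factor, and choose a character $\eta$ separating them. On a general coset of that factor, $D_\eta$ and $D-D_\eta$ are nonzero, effective and numerically divisible by 2. This is impossible for $T_j$, since $\Theta_j$ is indecomposable. It is impossible for $S$ by the second result above.

Thus all the $D_g$ but one are $T_j$-invariant. Since $T_j$ is orthogonal to the other factors for the class of $D$, it is so for every $D_g$.

In the last case, the three local monodromies on a general coset of $E$ are involutions with sum zero, so they are distinct. Each corresponding $D_g$ has degree one on $E$. By the Künneth formula it is $\{p_i\}\times T$ plus a divisor pulled back from $T$. The other $D_g$ are pulled back from $T$. ∎

**Proposition 4.2.** *Put $W=\emptyset$ in types I and II. In all three types, the sheaf of tricanonical forms on $B$ that are regular on $V$ is $\omega_B^3(D)\otimes I_W$. Hence $P_3$ has the values stated in Theorem 1.2. In type III, $\mathcal J(\frac12D)=I_W$.*

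*A cover which satisfies all the conditions of Example 3, except that there is no quadruple locus $\{x\}\times T$, has $\rho=2$.*

*Proof.* The divisors on $B$ itself allow exactly the sections of $\omega_B^3(D)$. It remains to examine the exceptional divisors $\Gamma$ over $B$.

Suppose that $D\equiv2N$, with $N$ as in a standard triple. By Lemma 2.4, $\mathrm{ord}_\Gamma D\le2k_\Gamma+2$. So a section of $\omega_B^3(D)$ has no pole along $\Gamma$ unless $k_\Gamma=1$ and $\mathrm{ord}_\Gamma D=4$. In that case $\Gamma$ comes from blowing up a subvariety of codimension 2 along which $D$ has multiplicity 4. This subvariety lies in the cosupport of $\mathcal J(\frac12D)$.

The sheaf $N\otimes\mathcal J(\frac12D)$ is M-regular, by Lemma 2.5 a) for a double cover branched along $D$. By Lemma 2.3 c), such a $\Gamma$ therefore exists only in type III. It is then the blow-up of $W$, and $\mathcal J(\frac12D)=I_W$. By Lemma 4.1, its local monodromy is four times an involution, so it is unramified. The condition it imposes is vanishing on $W$.

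In type II, $D$ is locally contained in a reduced divisor whose class is twice a principal polarization. So no exceptional divisor imposes a condition. ∎

Now let $V\to B$ be any abelian cover of an abelian variety. A *core* of the cover is a divisor $D^0\le D$, together with a standard triple $(B,N,W)$, such that:

* $D^0\in|2N|$, and $D^0$ has multiplicity 4 along $W$;
* all local sections of $\omega_B^2(D^0)\otimes I_W^2$ are regular on $V$.

**Lemma 4.3.** *Let $(B,N,W)$ be a standard triple of dimension $k$, and let $R\ne0$ be a reduced divisor on $B$. Let $Y\to B$ be a smooth modification on which $N\otimes I_W$ generates a line bundle $L$ and the strict transform $R'$ is smooth. Then*
$$h^0(K_Y+2L+R')\ge2^{k+1},$$
*unless $(B,N)=(E,p_0)\times(T,\Theta)$ with $E$ elliptic, and $R=\{p\}\times T$.*

*Proof.* The line bundle $L$ is nef and big. Let $R_j$ be the components of $R'$. By Kawamata–Viehweg vanishing,
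$$h^0(K_Y+2L+R')=h^0(2N\otimes I_W)+\sum_jh^0(K_{R_j}+2L).$$
Each $K_{R_j}$ is effective, and $h^0_{\rm gen}(L|_{R_j})\ge1$ by continuous global generation. So each term of the sum is at least $2^{k-1}$, by Lemma 2.2. We are done unless $N$ is principal and $R$ is irreducible.

If $2N-R$ is not ample, then $h^0_{\rm gen}(2N-R)=0$. Hence $h^0_{\rm gen}(2L|_{R'})\ge2^k$, and again we are done.

If $2N-R$ is ample, the symmetric endomorphism $\phi_N^{-1}\phi_R$ has eigenvalues in $[0,2)$, so it is idempotent. Then $(B,N)=(T',\Theta')\times(T,\Theta)$, and $R$ is a translate of $\Theta'\times T$. An irreducible theta divisor has rational singularities [EL, Theorem 1]. With $s=\dim T'$, we get
$$h^0(K_{R'}+2L)=(3^s-2^s)2^{k-s}.$$
This exceeds $2^k$ when $s\ge2$. ∎

**Proposition 4.4.** *If a cover has a core $D^0$ and $\rho<2$, then it is of type I, II or III. In types I and III we have $D=D^0$, and in type II we have $D=D^0+\{p\}\times T$.*

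*Proof.* Let $R$ be the union of the components of $D-D^0$ and of those components of $D^0$ whose index is at least 3. If $R=0$, the cover is of type I or III.

Suppose that $R\ne0$, and use the notation of Lemma 4.3. A section of $K_Y+2L+R'$ is locally a bicanonical form that is regular on $V$, times a canonical form with at most a simple pole along $R'$. As $R'$ is smooth, the second factor has no pole along any other divisor over $Y$. Along a component of $R'$ the product has at most a simple pole, or at most a double pole if the component lies in $D^0$. In both cases the ramification index allows this pole. So all these sections are regular on $V$.

By Lemma 4.3, $R=\{p\}\times T$ in a principally polarized product $E\times T$. On a general coset of $E$, the divisor $D^0$ cuts two points, and the local monodromies have sum zero. If $R\le D^0$, there would be exactly two monodromies, of different orders, which is impossible. So there are three. The third is the sum of two involutions and has order 2. Now apply Lemma 4.1. ∎

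**Lemma 4.5.** *Let $V\to Y$ be the cover attached to $X$, and let $Y\to Z$ be a fibration. Suppose that the cover of the general fiber has a core and $\rho<2$. Then $Y$ is birational over $Z$ to $Z\times B'$, with $B'$ abelian.*

*Moreover, the product structure can be chosen so that, for some standard triple $(B',N',W')$ and some union $\mathcal D$ of horizontal branch components:*

* *$\mathcal D_z$ is a core with this triple, for a Zariski dense set of $z\in Z$;*
* *$\mathcal D_z\in|2N'|$ for general $z$.*

*Proof.* The generic fiber of $Y\to Z$ is birational to a torsor under an abelian variety over $\mathbb C(Z)$. This abelian variety maps with finite kernel to the constant abelian variety $\mathrm{Alb}(Y)$, so it is constant. Hence, over an open subset of $Z$, we may assume that $Y$ is a torsor under a complex abelian variety $B'$. Let $\iota_y:B'\to Y$ be the orbit map of a point $y$.

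By Proposition 4.4, the covers of $B'$ obtained by pulling back along $\iota_y$ are of type I, II or III. Their numerical data do not depend on $y$. In type II, the three divisors $\{p_i\}\times T$ are distinguished from all other components by their classes and monodromies, so each comes from a single horizontal component. We can therefore choose $\mathcal D$ which gives a core on a dense set of fibers.

Let $(A,\Theta_A)$ be a principally polarized factor of $B'$, that is, some $T_j$ or $E$. By Lemma 4.1 there is a character $\eta$ such that, on the general fiber, $D_\eta$ and $\mathcal D$ have the same components that are not $A$-invariant. Then $\iota_y^*L_\eta|_A\equiv\Theta_A$. Define $r_A(y)\in A$ by
$$\iota_y^*L_\eta|_A\cong t_{r_A(y)}^*\mathcal O(\Theta_A).$$
In type III, define $r_S(y)\in S$ by requiring that $\iota_y^*\mathcal D$ have multiplicity 4 along $\{-r_S(y)\}\times T$.

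The classes $L_\eta$ are exterior sums. So these maps combine to a rational map $r:Y\dashrightarrow B'$ with $r(y+b)=r(y)+b$. This gives the product structure.

In these coordinates, $\mathcal O(\mathcal D_z)|_A$ equals $\mathcal O(2\Theta_A)$ up to torsion. In type III we have $W'=\{0\}\times T$, and $\mathcal O(\mathcal D_z)|_S$ takes finitely many values by the first result of [PeP] quoted above. Hence $\mathcal O(\mathcal D_z)$ takes countably many values, so it is constant. Take $N'$ to be a square root of it. ∎

## 5. Basic covers with $P_3<2^{\kappa+1}$

In this section we treat basic covers. The main step is a statement about ideal sheaves.

**Theorem 5.1.** *Let $N$ be ample on an abelian variety $B$ of dimension $k\ge1$. Let $I$ be an integrally closed ideal whose cosupport $W$ is empty or has codimension at least 2. Suppose that $N\otimes I$ is M-regular and*
$$h^0(2N\otimes\mathcal J(I^2))<2^{k+1}.$$
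*Then $(B,N,W)$ is a standard triple and $I=I_W$.*

*Proof.* Suppose first that $\chi(N)\le2$, and apply Lemma 2.3 c). The case $\chi(N)=1$ is clear. If $\chi(N)=2$, the hypothesis forces $\mathcal J(I^2)\neq\mathcal O_B$. So $I$ is the ideal of $\{x\}\times T$, and $\dim S=2$.

We now assume that $\delta=\chi(N)\ge3$ and derive a contradiction. By Lemma 2.3 b) and the Künneth formula, we may remove the factor $T$. So $|N|$ has no fixed components.

Let $\mu:Y\to B$ be a log resolution of $I$, and let $L$ be the line bundle generated by $N\otimes I$. It is nef by continuous global generation, and big by Lemma 2.2. For $t=1,2$ we have $\mu_*\mathcal O(K_Y+tL)=tN\otimes\mathcal J(I^t)$, and no twist of these sheaves by $\mathrm{Pic}^0(B)$ has higher cohomology. Put
$$u=\chi(N\otimes I),\qquad c=\chi(N\otimes\mathcal J(I))\ge u .$$
Lemma 2.2 gives
$$2^{k+1}>h^0(K_Y+2L)\ge(c^{1/k}+u^{1/k})^k\ge2^k\sqrt{cu}.$$
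Therefore $u=1$ and $c\le3$. In particular $W\ne\emptyset$.

Since $u=1$, we have a rational map $\psi:B\dashrightarrow|N|$, $y\mapsto U_y(I)$. It is $K(N)$-equivariant, so the closure $\Sigma$ of its image spans $|N|$.

**Claim 5.2.** *For general $y$, the embedded tangent space to $\Sigma$ at $\psi(y)$ lies in $\mathbb P(U_y(\mathcal J(I)))$. In particular $\dim\Sigma\le c-1\le2$.*

*Proof of Claim 5.2.* We first show that the partial derivatives of any $f\in I$ lie in $\mathcal J(I)$. Let $\Gamma=\{t=0\}$ be a prime divisor on $Y$ with $m=\mathrm{ord}_\Gamma I>0$. It is exceptional, so the form $\beta=\mu^*(dx_2\wedge\dots\wedge dx_k)$ restricts to zero on $\Gamma$. Hence $dt\wedge\beta$ is divisible by $t$. Since $t^m$ divides $\mu^*f$, the form
$$\mu^*(\partial_1f\,dx_1\wedge\dots\wedge dx_k)=d(\mu^*f)\wedge\beta$$
is divisible by $t^m$. This says that $\partial_1f\in\mathcal J(I)$, and the same argument applies to each $\partial_i f$.

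Now regard the sections of $N$ as theta functions, and choose locally a holomorphic generator $s_y$ of $U_y(I)$. As a function of $x$, $s_y(x+y)$ lies in $I$ for every $y$. Differentiating in $y$ gives
$$(\partial_{y_i}s_y)(x+y)+\partial_{x_i}\big(s_y(x+y)\big)\in I .$$
The second term lies in $\mathcal J(I)$, and $I\subset\mathcal J(I)$. So $s_y$ and all $\partial_{y_i}s_y$ lie in $U_y(\mathcal J(I))$. ∎

**Claim 5.3.** *$\dim\Sigma=2$ and $c=3$.*

*Proof of Claim 5.3.* Since $\Sigma$ spans $|N|$, it is not a point. Suppose that it is a curve. It is dominated by $B$, so its normalization is rational or elliptic.

In the first case $K(N)$ embeds in $\mathrm{PGL}_2(\mathbb C)$, so it is cyclic or $(\mathbb Z_2)^2$. This is impossible for $\delta\ge3$. In the second case $\psi$ is invariant under an abelian subvariety of codimension one. Then $W$ is a divisor by Lemma 2.3 a), contrary to the hypothesis. ∎

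**Claim 5.4.** *$\mathcal J(I)=\mathcal O_B$, and hence $\delta=3$.*

*Proof of Claim 5.4.* Suppose not. By the vanishing above and base change, $y\mapsto U_y(\mathcal J(I))$ is a morphism from $B$ to a Grassmannian. Like any morphism from $B$ to a projective variety, it is a quotient $B\to\bar B=B/B_0$ followed by a finite map. By Lemma 2.3 a), $\mathcal J(I)$ is pulled back from $\bar B$. Its cosupport lies in $W$, so $\dim\bar B\ge2$.

By the two previous claims, $\mathbb P(U_y(\mathcal J(I)))$ is the tangent plane to $\Sigma$ at $\psi(y)$. So the components of a general fiber of $\psi$, which have codimension 2, lie in cosets of $B_0$. It follows that $\dim\bar B=2$ and that $\psi$ is $B_0$-invariant. Thus $I$ is the pull-back of an integrally closed ideal $\bar I$ of finite colength on the surface $\bar B$.

Let $m_j$ be the multiplicities of $\bar I$ at its base points, including the infinitely near ones. By Riemann–Roch on a resolution (the Hoskin–Deligne formula), $\bar I$ has colength $\sum\binom{m_j+1}2$ and $\mathcal J(\bar I^t)$ has colength $\sum\binom{tm_j}2$. Put $\sigma_i=\frac12\chi(N|_{B_0})\sum_j m_j^i$. Then
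$$1=u=\delta-\sigma_2-\sigma_1,\qquad3=c=\delta-\sigma_2+\sigma_1 .$$
Therefore
$$h^0(2N\otimes\mathcal J(I^2))=2^k(\delta-\sigma_2+\tfrac12\sigma_1)=5\cdot2^{k-1},$$
a contradiction. ∎

**Claim 5.5.** *$I$ is the pull-back of an ideal of finite colength on a quotient $\bar B$ of $B$.*

*Proof of Claim 5.5.* We may assume that $W$ is infinite. Let $M$ be the line bundle of the linear system without fixed components that defines $\psi$.

For $w\ne w'$ in $W$ and general $y$, the divisor $\psi(y)$ is the unique member of the net $|N|$ through $w+y$ and $w'+y$. By Cramer's rule, its coordinates are sections of $t_w^*N+t_{w'}^*N$ as functions of $y$. Hence
$$t_w^*N+t_{w'}^*N-M\quad\text{is effective.}\tag{4}$$

By equivariance, $K(N)\subset K(M)$. So $\phi_M=\phi_N\circ\epsilon$ for a symmetric endomorphism $\epsilon$. The classes $M$ and $2N-M$ are nef, so the eigenvalues of $\epsilon$ lie in $[0,2]$, and hence in $\{0,1,2\}$. Thus $(\epsilon-1)^2$ is a symmetric idempotent. The pair $(B,N)$ is indecomposable, since $\delta$ is prime and $|N|$ has no fixed components. So $(\epsilon-1)^2$ is $0$ or $1$.

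The theta group of $N$ acts on the tautological line bundle $M^{-1}\subset H^0(N)\otimes\mathcal O_B$, and its center acts with weight one. So $M^{-1}$ and $N$ have the same commutator pairing on $K(N)\cong(\mathbb Z_3)^2$. This pairing is nondegenerate and differs from its inverse. Hence $M\not\equiv N$, that is, $\epsilon\ne1$.

It follows that $B_0=(\ker\epsilon)^0$ and $B_2=(\ker(\epsilon-2))^0$ are complementary and orthogonal for $N$. Since $M|_{B_0}\equiv0$, the map $\psi$ is $B_0$-invariant, and $I$ is pulled back from $\bar B=B/B_0$.

The effective line bundle (4) is numerically trivial on $B_2$, hence trivial on $B_2$. Fixing $w'$, we see that $\phi_N(w)|_{B_2}$ is the same for all $w\ne w'$ in $W$. The kernel of $w\mapsto\phi_N(w)|_{B_2}$ has identity component $B_0$. So $W$ has finite image in $\bar B$. ∎

Let $s=\dim\bar B\ge2$. Since $\chi(N\otimes\mathcal O_B/I)=2$, Claim 5.5 gives $h^0(2N\otimes\mathcal O_B/I)=2\cdot2^{k-s}\le2^{k-1}$. Moreover $I=I\cdot\mathcal J(I)\subset\mathcal J(I^2)$. Hence
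$$h^0(2N\otimes\mathcal J(I^2))\ge3\cdot2^k-2^{k-1}>2^{k+1}.$$
This contradiction proves the theorem. ∎

**Corollary 5.6.** *A basic cover with $\rho<2$ is a double cover of type I or III, and its branch divisor is a core.*

*Proof.* The degree is 2 by Lemma 2.5 a). Write $\pi_*\omega_V=\mathcal O_B\oplus(N\otimes I)$, where $D\in|2N|$ and $I=\mathcal J(\frac12D)$. The ideal $I$ is integrally closed. Its cosupport has codimension at least 2, because $D$ is reduced.

Let $Y$ and $L$ be as in the previous proof. The pull-backs of both $L$ and $\omega_Y$ are subsheaves of $\omega_V$. So the sections of $K_Y+2L$ are invariant tricanonical forms, and Theorem 5.1 applies. Thus $I=I_W$ for a standard triple.

By Proposition 4.2, the cover is of type I or III, with this same $W$. Products of sections of $N\otimes I_W$ generate $\omega_B^2(D)\otimes I_W^2$, so $D$ is a core. ∎

## 6. Varieties with $P_3(X)<5\cdot2^{\kappa(X)-1}$

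**Theorem 6.1.** *Let $X$ have maximal Albanese dimension, with attached cover $V\to Y$. Then:*

i) *$\rho(X)\ge1$;*

ii) *if $\kappa(Y)>0$, then $\rho(X)\ge5/2$;*

iii) *if $\rho(X)<2$, then $Y$ is birational to an abelian variety and the cover has a core.*

*Proof.* We prove the three statements together by induction on $\kappa(X)$. The case $\kappa(X)=0$ is trivial.

**Case 1: $\kappa(Y)>0$.** It suffices to prove ii). Let $Y\to Z$ be given by Lemma 2.6, let $k=\dim Z$, and let $F$ be the general fiber of $X\to Z$.

In case a) of that lemma, Theorem 3.3 and induction give $\rho(X)\ge\frac52\rho(F)\ge\frac52$.

In case b), let $V_1\to Z$ be the basic cover and $e$ its degree. The corresponding étale cover $\tilde X$ of $X$ is birationally fibered over $V_1$ with general fiber $F$. By Proposition 2.1, Theorem 3.3 and Lemma 2.5 a),
$$eP_3(X)=P_3(\tilde X)\ge5\cdot2^{k-1}(e-1)P_3(F).$$
So $\rho(X)\ge\frac54\rho(F)$. If $\rho(F)<2$, then induction and Lemma 4.5 show that $Y$ is birational to the abelian variety $Z\times B'$, contrary to $\kappa(Y)>0$. Hence $\rho(F)\ge2$ and $\rho(X)\ge\frac52$.

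**Case 2: $\kappa(Y)=0$.** By [Ka], we may assume that $Y=B$ is abelian. The cover is ramified, since $V$ is of general type. Enlarge it as in Lemma 2.5 b); this changes neither $\rho$ nor the existence of a core. Let $k=\dim B_1$, and let $F$ be the general fiber of $X\to B_1$. By Proposition 3.4 and induction, $\rho(X)\ge\rho(F)\ge1$. This proves i).

Assume that $\rho(X)<2$. Then $\rho(F)<2$, so by induction Lemma 4.5 applies. A birational map of abelian varieties is an isomorphism, so $B=B_1\times B'$. The divisor $\mathcal D$ defines a rational map
$$\varphi:B_1\dashrightarrow|2N'|,\qquad z\mapsto\mathcal D_z .$$
Resolve $\varphi$ by a smooth modification $Z\to B_1$, and put $M=\varphi^*\mathcal O(1)$ on $Z$. Choose a smooth equivariant model $V_1$ that maps to $Z$. Let $\mathcal D_1\in|M\boxplus2N'|$ be the pull-back to $V_1\times B'$ of the universal divisor.

**Claim 6.2.** *The local sections of*
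$$\omega^2_{V_1\times B'}(\mathcal D_1)\otimes I_{W'}^2\qquad\text{and}\qquad\omega^3_{V_1\times B'}(\mathcal D_1)\otimes I_{W'}$$
*are regular on $V$.*

*Proof of Claim 6.2.* Along the divisors that dominate $V_1$, this can be checked on a dense set of fibers. There it follows from the definition of a core and from Proposition 4.2.

Let $\Gamma$ be a divisor over $V_1\times B'$ that does not dominate $V_1$. Near the generic point of its image in $V_1$, choose a smooth hypersurface $H_0$ containing that image. By Lemma 2.4, the restriction of $\frac12\mathcal D_1$ to *every* fiber $\{v\}\times B'$ is log canonical. By inversion of adjunction, the pair $(V_1\times B',\,H_0\times B'+\frac12\mathcal D_1)$ is log canonical. Therefore
$$1+\tfrac12\mathrm{ord}_\Gamma\mathcal D_1\le k_\Gamma+1 .$$
So $\mathrm{ord}_\Gamma\mathcal D_1\le2k_\Gamma$, and the forms have no pole along $\Gamma$. ∎

The tricanonical part of the claim gives
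$$P_3(X)\ge\dim H^0(V_1,3K_{V_1}+M)^G\cdot h^0(2N'\otimes I_{W'}).\tag{5}$$
Since $M$ is effective, the basic cover $V_1\to B_1$ has $\rho<2$. By Corollary 5.6, its branch divisor $D_1$ is a core, with a triple $(B_1,N_1,W_1)$.

Suppose that $\varphi$ is not constant. We may assume that $N_1\otimes I_{W_1}$ generates a line bundle $L_1$ on $Z$. A general member of $|M|$ is smooth, and is the strict transform of a reduced divisor that moves in a linear system on $B_1$. So it is not the exceptional case of Lemma 4.3, and $h^0(K_Z+2L_1+M)\ge2^{k+1}$. These sections lie in $H^0(V_1,3K_{V_1}+M)^G$. Then (5) gives $\rho(X)\ge2$, a contradiction.

Hence $\mathcal D=B_1\times D'$ for some $D'\in|2N'|$. If $W_1$ and $W'$ were both nonempty, (5) would give $\rho(X)\ge(7/4)^2>2$. So
$$\big(B,\ N_1\boxplus N',\ (W_1\times B')\cup(B_1\times W')\big)$$
is a standard triple. The bicanonical part of Claim 6.2 shows that $D_1\boxplus D'$ is a core. This proves iii). ∎

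*Proof of Theorem 1.2.* Suppose that $\rho(X)<\frac52$. By Theorem 6.1 and [Ka], $Y$ is birational to an abelian variety $B$. Then $q(X)=q(Y)+\dim\tilde K=\dim X$. The map $X\to B\times(\tilde K/G)$ is birational to a Galois cover with group $G$, and it factors through the Albanese map. This proves (1).

If $\rho(X)<2$, then the cover is of type I, II or III, by Theorem 6.1 and Proposition 4.4. The converse, with the values of $P_3$, is Proposition 4.2. ∎

## 7. Varieties with $P_3(X)\le7$ and $q(X)=\dim X$

*Proof of Corollary 1.3.* Suppose that the Albanese map is not surjective. By Ueno's theorem, its image maps onto a positive-dimensional subvariety of general type in a quotient abelian variety. A smooth model $Z_0$ of this subvariety has $\chi(\omega_{Z_0})>0$ by [EL, Theorem 3].

Let $X\to Z$ be a smooth model of the Stein factorization of $X\to Z_0$, with general fiber $F$ and $\dim Z=k$. Generic vanishing gives $\chi(\omega_Z)\ge\chi(\omega_{Z_0})>0$. Also $P_3(F)>0$, because $P_3(X)>0$. By Theorem 3.3,
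$$9\ge P_3(X)\ge5\cdot2^{k-1}\chi(\omega_Z)P_3(F).$$
So $P_3(X)\ge5$ and $Z$ is a curve of genus 2.

Now let the Albanese map be surjective, with $q(X)=\dim X$ and $2\le P_3(X)\le7$. Then $X$ has maximal Albanese dimension, and $\kappa(X)\in\{1,2\}$ by Theorem 6.1. The case $\kappa(X)=2$ follows from Theorem 1.2.

If $\kappa(X)=1$, we argue as in [CH2, §5]. The curve $Y$ is elliptic, and
$$P_3(X)=\sum_p\lfloor3(1-1/e_p)\rfloor=a+2b .$$
The only constraint on the local monodromies of an abelian cover of $Y$ is that their sum be zero. This excludes $b=1$, because a sum of involutions has order at most 2.

For $b=0$ and $a\ge2$, take $a-1$ independent involutions and their sum. For $b\ge2$, take $a$ involutions and $b-1$ elements of order 4, all independent, together with the negative of their sum. So all the listed cases occur. ∎
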